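\documentclass{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{url,hyperref}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GSP}{\mathrm{GSP}}
\newcommand{\TTS}{\mathrm{TTS}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Posiform Planting with Provable Hardness:\\ Generating QUBO Instances that Resist Diabatic Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posiform planting, due to Hahn, Pelofske and Djidjev, generates Quadratic Unconstrained Binary Optimization (QUBO) problems that fit a hardware graph and have a unique planted solution. Quantum annealers solved these problems at full chip size, and it was left open whether the posiform coefficients can tune their difficulty. We prove that they can for coherent quantum annealing, and that any two distinct coefficient values, such as $1$ and $2$, suffice. On Chimera, Pegasus and Zephyr graphs with $n$ qubits, we generate posiform planted QUBOs with time-to-solution $\exp(\Omega(\sqrt{n/V}))$ under every annealing schedule of total variation at most $V$. The bound is unconditional. The schedule may be diabatic, non-monotone, discontinuous and optimized for the instance. For every $r$ from $\log n$ up to order $\sqrt{n/V}$, the optimal time-to-solution can be set to $e^{\Theta(r)}$. The lower bound persists when the construction is attached to any other planted QUBO. For monotone schedules we also give explicit constants. They yield a $5000$ qubit instance on which every anneal of duration up to $10^9$ natural time units succeeds with probability below $10^{-8}$, while a pulse sequence of duration $80$ succeeds with certainty.
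\end{abstract}

\section{Introduction}
\label{sec:introduction}
A QUBO (quadratic unconstrained binary optimization) problem asks for the minimum of
\begin{align}
    Q(x_1,\ldots,x_n)=\sum_{i=1}^n a_ix_i+\sum_{i<j}a_{ij}x_ix_j
    \label{eq:qubo}
\end{align}
over $x\in\{0,1\}^n$. A quantum annealer samples such a problem by varying the relative strength of a transverse field and of $Q$ according to a \textit{schedule}. The problem is \textit{hardware native} if $a_{ij}\neq0$ only on edges of the hardware graph. A good benchmark problem is hardware native, has a known and unique minimum, has coefficients in a bounded range, and is as difficult as the user wants it to be.

Posiform planting \cite{HPD} provides the first three properties. It writes $Q$ as a \textit{posiform}, a sum of literals and products of two literals with positive coefficients, whose terms all vanish at the planted bitstring and at no other. It did not provide the fourth: D-Wave devices found the planted solution with up to $5627$ variables. As their main open question, the authors of \cite{HPD} ask whether the difficulty can be tuned, for example through the posiform coefficients.

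A small spectral gap would not settle this question, because an annealer need not run adiabatically. Several families of problems with exponentially small gaps turned out to be easy once the schedule was optimized (Section~\ref{sec:literature}). A guarantee of difficulty has to cover all schedules in a wide class at once.

In this contribution, we give such a guarantee. We measure a schedule by its duration $T$ and by the total variation $V$ of the angle that mixes the two Hamiltonians. A forward anneal has $V=\pi/2$, whatever its speed, pauses and quenches, and each reversal adds at most $\pi/2$. Our results are the following.
\begin{enumerate}
\item With any two distinct values as posiform coefficients, we generate hardware native QUBOs with a unique planted solution and time-to-solution $\exp(\Omega(\sqrt{n/V}))$ for all schedules of variation at most $V$ (Theorems~\ref{thm:main} and~\ref{thm:tts}). This is $\exp(\Omega(\sqrt n))$ for bounded $V$, and superpolynomial whenever $V=o(n/\log^2n)$.
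\item The difficulty is tunable. A parameter $r$ sets the best achievable time-to-solution to $e^{\Theta(r)}$, and the linear ramp attains this up to the constant in the exponent (Theorem~\ref{thm:tts}).
\item For monotone schedules, a bound with explicit constants is already strong at present chip sizes (Theorem~\ref{thm:monotone}).
\item Some restriction on $V$ is needed. For the coefficients $\{1,9\}$, allowing $O(r)$ times more variation makes the instances easy (Proposition~\ref{prop:pulses}).
\end{enumerate}
All results are proved for closed-system dynamics. We report no experiments.

Section~\ref{sec:literature} reviews related work. Section~\ref{sec:methods} describes the model and the generator, Section~\ref{sec:results} states and proves the bounds, and Section~\ref{sec:discussion} discusses their scope. Two technical lemmas are proved in the appendices.

\subsection{Literature review}
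\label{sec:literature}
Frustrated loops \cite{Hen2015}, tile planting \cite{Hamze} and equation planting \cite{Hen2019} produce instances whose difficulty has been studied mainly by experiment. Other generators rely on cryptographic problems \cite{Mandra} or on factoring \cite{Hen2026}. Posiform planting itself has been made cheaper to run \cite{Isermann}, and it has been made empirically harder by adding small random QUBOs that are solved beforehand \cite{PHD}. None of these works proves an unconditional lower bound for quantum annealing.

Most rigorous obstructions to quantum annealing are bounds on the gap. The one closest to our construction is due to Reichardt \cite{Reichardt}. He showed that a ferromagnetic chain with alternating sectors of strong and weak couplings has a gap that is exponentially small in the sector length. We take the idea of alternating sectors from that work. Recent gap bounds also cover classically hard instances \cite{Zhao}, whose authors point out that nonadiabatic strategies are not excluded. Such strategies can indeed succeed. Diabatic and bang-bang schedules beat adiabatic ones on Hamming weight problems \cite{Muthukrishnan,Bapat}. For the frustrated Ising ring, numerical optimization replaces an exponential annealing time by a polynomial one \cite{Cote,Wang,Arezzo}; see also \cite{Werner}.

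Lower bounds that allow general schedules are of three kinds. Oracle arguments give exponential bounds, but need a nonlocal driver or cost function \cite{Farhi}. Light cones and speed limits apply to local problems, but give at most polynomial times there \cite{Moosavian,GarciaPintos}. Finally, Yu and Wei \cite{YuWei} prove that a driven system stays in a low-energy cluster for exponentially long times, provided that the total variation of the Hamiltonian is small compared with the energy barrier. Their use of total variation as a resource is the closest precedent for ours. Our bounds need no energy barrier. They apply to complete anneals from the usual initial state, and $V$ may grow almost linearly in $n$. We are not aware of an earlier superpolynomial bound for two-body problems with bounded couplings that covers even all monotone schedules.

Several of our tools are standard. These are the free-fermion solution of spin chains \cite{LSM}, Majorana edge modes \cite{Kitaev,Fendley}, and the use of noncommuting transfer matrices to obtain decay \cite{Furstenberg}. For static random chains, single-particle localization is known to stop the propagation of signals \cite{HSS}. Our main new step is a bound of this type for a driven chain, in which the distance travelled is controlled by the variation of the drive (Lemma~\ref{lem:cutoff}).

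\section{Methods}
\label{sec:methods}
We first fix the annealing model (Section~\ref{sec:model}) and the form of the posiform (Section~\ref{sec:generation}). We then reduce the dynamics to a linear system (Section~\ref{sec:linear}), which tells us how to choose the coefficients (Section~\ref{sec:coefficients}). Section~\ref{sec:connectivity} covers the hardware graphs.

\subsection{Annealing model and time-to-solution}
\label{sec:model}
Let $X_i,Y_i,Z_i$ be the Pauli matrices on qubit $i$, and regard $Q$ as a diagonal operator. The annealer starts in $|+\rangle^{\otimes n}$ and evolves for time $T$ under
\begin{align}
    H(t)=-A(t)\sum_{i=1}^nX_i+2B(t)\,Q,\qquad \bigl(A(t),B(t)\bigr)=\rho(t)\bigl(\cos\theta(t),\sin\theta(t)\bigr).
    \label{eq:H}
\end{align}
It is then measured in the computational basis. The factor $2$ is a normalization. A \textit{schedule} consists of a measurable function $\rho:[0,T]\to[0,1]$ and a function $\theta:[0,T]\to\R$ of finite total variation $V$. It is \textit{monotone} if $\theta$ is nondecreasing with values in $[0,\pi/2]$. The schedule may depend on $Q$ and on the planted solution.

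The ground state probability $\GSP$ is the probability of measuring the planted solution. As in \cite{HPD}, the time-to-solution includes the readout, to which we assign one time unit:
\begin{align}
    \TTS=(T+1)\max\Bigl\{1,\frac{\log0.01}{\log(1-\GSP)}\Bigr\}.
    \label{eq:tts}
\end{align}
If $\GSP\le3/4$, then $-\log(1-\GSP)\le4\,\GSP$, and hence $\TTS\ge1/\GSP$.

The final state depends continuously on $(A,B)$ in the $L^1$ norm, and $\theta$ is an $L^1$ limit of smooth functions of variation at most $V$. In proofs of upper bounds on $\GSP$ we may therefore assume that $\theta$ is smooth. For monotone schedules we may also assume $\theta(0)=0$ and $\theta(T)=\pi/2$.

\subsection{QUBO generation with a planted unique solution}
\label{sec:generation}
The input is a hardware graph $G$ on $n$ vertices, a bitstring $x^\ast$, and positive coefficients $J_1,\ldots,J_m$. Write $\overline x_i=1-x_i$. Let $y_i=x_i$ if $x_i^\ast=0$ and $y_i=\overline x_i$ otherwise, so that $y_i=0$ exactly when $x_i=x_i^\ast$.

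First, choose $k$ vertex-disjoint paths in $G$ with $m$ vertices each. The remaining vertices form the \textit{core}. On the core, choose any hardware native QUBO $Q_0$ whose unique minimum agrees with $x^\ast$. It may come from \cite{HPD} or from any other planting method.

Second, number the vertices of a path $1,\ldots,m$, and call vertex $1$ its \textit{tip}. The path receives the posiform
\begin{align}
    P=\sum_{j=1}^{m-1}J_j\,(y_j\overline y_{j+1}+\overline y_jy_{j+1})+J_m\,\alpha .
    \label{eq:posiform}
\end{align}
Here either $\alpha=y_m$, and the path is called \textit{pinned}, or $\alpha=y_m\overline y_i+\overline y_my_i$ for a core vertex $i$ adjacent to $m$, and the path is called \textit{attached}. The output $Q$ is the sum of $Q_0$ and the $k$ posiforms. We call the instance \textit{plain} if all paths are pinned and $Q_0=(\min_jJ_j)\sum_{i\in\mathrm{core}}y_i$. A plain instance is a posiform planted QUBO in the sense of \cite{HPD}.

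The QUBO $Q$ is hardware native, and $x^\ast$ is its unique minimum. Indeed, $x^\ast$ minimizes $Q_0$ and makes every $P$ vanish, so every minimum of $Q$ does the same. This fixes the core. Then $\alpha=0$ fixes $x_m$, and the other terms of $P$ fix $x_{m-1},\ldots,x_1$ in turn.

As an example, take one pinned path with $x^\ast=(1,0,1)$ and $J=(2,1,1)$. Then $P=2(\overline x_1\overline x_2+x_1x_2)+(x_2x_3+\overline x_2\overline x_3)+\overline x_3$. Up to the offset $4$, this is the QUBO $-2x_1-3x_2-2x_3+4x_1x_2+2x_2x_3$.

\subsection{Connection to a linear system}
\label{sec:linear}
Conjugating by $X_i$ for all $i$ with $x_i^\ast=1$ preserves the driver and the initial state. We may thus assume $x^\ast=0$ and $Z_i=1-2y_i$. On one path, define the Majorana operators
\[
\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j,\qquad\gamma_{2j}=X_1\cdots X_{j-1}Y_j\quad(1\le j\le m),\qquad\gamma_{2m+1}=X_1\cdots X_m .
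\]
They are Hermitian, anticommute pairwise and square to one. For a real vector $v$, the operator $\gamma(v)=\sum_\mu v_\mu\gamma_\mu$ therefore has norm $|v|$. In the initial state, $\langle\gamma_\mu\rangle=0$ for $\mu\le2m$ and $\langle\gamma_{2m+1}\rangle=1$. The tip is measured by $\gamma_1=Z_1$.

The operators $h_\mu=i\gamma_\mu\gamma_{\mu+1}$ are $h_{2j-1}=X_j$, $h_{2j}=Z_jZ_{j+1}$ for $j<m$, and $h_{2m}=Z_m$. Up to a constant, a pinned path thus has the Hamiltonian $-\sum_{\mu=1}^{2m}\beta_\mu h_\mu$ with $\beta_{2j-1}=A$ and $\beta_{2j}=BJ_j$. With $\beta_0=\beta_{2m+1}=0$, the anticommutation relations give
\begin{align}
    i[H,\gamma_\mu]=2(\beta_{\mu-1}\gamma_{\mu-1}-\beta_\mu\gamma_{\mu+1}).
    \label{eq:heisenberg}
\end{align}
In other words, $i[H,\gamma(v)]=2\gamma(\widetilde Mv)$, where $\widetilde M$ is the antisymmetric tridiagonal matrix of size $2m+1$ with $\widetilde M_{\mu,\mu+1}=\beta_\mu$.

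For an attached path, eq.~\eqref{eq:heisenberg} still holds for $\mu\le2m-1$, since these $\gamma_\mu$ commute with $Z_m$ and with all operators outside the path. Let $M$ be the upper left $2m\times2m$ corner of $\widetilde M$. For both kinds of path,
\begin{align}
    i[H,\gamma(v)]=2\gamma(Mv)\qquad\text{for all }v\in\R^{2m}\text{ with }v_{2m}=0.
    \label{eq:linear}
\end{align}

We have $M=\rho M_\theta$ with $M_\theta=S\cos\theta+W\sin\theta$. Here $S$ and $W$ are antisymmetric, and their nonzero entries above the diagonal are $S_{2j-1,2j}=1$ and $W_{2j,2j+1}=J_j$. Define the symmetric matrix
\[
L_\theta=-(SW+WS)\cos\theta-W^2\sin\theta .
\]
Since $S^2=-I$, we have $-M_\theta^2=I\cos^2\theta+L_\theta\sin\theta$. Thus $L_\theta$ commutes with $M_\theta$ if $\sin\theta\ne0$, and by continuity for all $\theta$. Explicitly,
\begin{align}
\begin{split}
(L_\theta v)_{2j-1}&=J_{j-1}^2v_{2j-1}\sin\theta-(J_{j-1}v_{2j-3}+J_jv_{2j+1})\cos\theta,\\
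(L_\theta v)_{2j}&=J_j^2v_{2j}\sin\theta-(J_{j-1}v_{2j-2}+J_jv_{2j+2})\cos\theta,
\end{split}
\label{eq:L}
\end{align}
where $J_0$ and $J_m$ are read as zero. We work with $L_\theta$ because, unlike $M_\theta$, it distinguishes different coefficient patterns even at $\theta=0$.

\subsection{Choice of the posiform coefficients}
\label{sec:coefficients}
Fix two values $0<J_-<J_+$. From now on, $c$ and $C$ denote positive constants that depend only on $J_\pm$ and may change from line to line. Let $\T=\R/2\pi\mathbb Z$ and $\Lambda=J_+^2+2J_+$.

For a finite word $w$ in the letters $J_\pm$, let $L_\theta^w$ be the operator on $\ell^2(\mathbb Z)$ given by eq.~\eqref{eq:L} when the sequence $(J_j)$ repeats $w$ periodically. Summing rows shows that $L_\theta$ and $L_\theta^w$ have norm at most $\Lambda$. Since $L^w_\theta$ is norm continuous in $\theta$, the set
\[
\Sigma_w=\{(\theta,\lambda):\lambda\text{ is in the spectrum of }L^w_\theta\}\subseteq\T\times[-\Lambda,\Lambda]
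\]
is closed. We call the words $w_1,\ldots,w_q$ \textit{blocking} if $\Sigma_{w_1}\cap\cdots\cap\Sigma_{w_q}=\emptyset$. Informally, at every point of the schedule, every mode is reflected by at least one of these patterns.

\begin{lemma}
\label{lem:blocking}
A finite family of blocking words exists for all $0<J_-<J_+$. If $J_+\ge6J_-$, then the three words $(J_-)$, $(J_+)$ and $(J_-,J_+)$ are blocking.
\end{lemma}
\begin{proof}
The first claim is proved in Appendix~\ref{app:blocking}. For the second, apply the Fourier transform to the even and to the odd coordinates in eq.~\eqref{eq:L}. A point of $\Sigma_{(J)}$ satisfies $|\lambda-J^2\sin\theta|\le2J|\cos\theta|$. A point of $\Sigma_{(J_-,J_+)}$ satisfies, for some real $\xi$,
\[
(\lambda-J_-^2\sin\theta)(\lambda-J_+^2\sin\theta)=|J_-+J_+e^{i\xi}|^2\cos^2\theta\ge(J_+-J_-)^2\cos^2\theta .
\]
A point common to the three sets thus has $(J_+-J_-)^2\cos^2\theta\le4J_-J_+\cos^2\theta$. For $J_+\ge6J_-$ this forces $\cos\theta=0$. Then $\lambda=J_-^2\sin\theta=J_+^2\sin\theta$, which is impossible.
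\end{proof}

Fix a blocking family $w_1,\ldots,w_q$ once and for all. For positive integers $r$ and $N$, the coefficients are chosen as follows. A \textit{sector} of type $\tau$ consists of the first $2r+2$ letters of $w_\tau w_\tau w_\tau\cdots$. A \textit{block} consists of the sectors of types $1,\ldots,q$ in this order. The sequence $J_1,\ldots,J_m$ consists of $N$ blocks, so that
\[
m=(2r+2)qN .
\]
We call the resulting QUBO an \textit{$(r,N,k)$-instance}. For the coefficients $\{1,9\}$ and $r=1$, for example, a block reads $1111\;9999\;1919$.

\subsection{Adaptation to connectivity structures}
\label{sec:connectivity}
All that we need from $G$ is a set of $k$ disjoint paths with $m$ vertices each. These can be routed around defective qubits, or cut from one long path. A defect-free square Chimera graph on $n$ qubits has a path with at least $n/8$ vertices, obtained by visiting its unit cells row by row in alternating directions. Pegasus and Zephyr graphs contain Chimera subgraphs on a constant fraction of their qubits \cite{Pegasus,Zephyr}. All three families therefore have paths with $\Omega(n)$ vertices. Once the paths and $Q_0$ are given, generation takes linear time.

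\section{Results}
\label{sec:results}
Section~\ref{sec:gsp} bounds the GSP for general schedules, and Section~\ref{sec:tts} derives two-sided bounds on the TTS. Section~\ref{sec:monotone} gives explicit constants for monotone schedules. Section~\ref{sec:pulses} shows what a larger variation can achieve.

\subsection{Results for schedules of bounded variation}
\label{sec:gsp}
\begin{theorem}
\label{thm:main}
For all $0<J_-<J_+$ there are $c_1,C_1>0$ with the following property. For every $(r,N,k)$-instance, with any core and any planted solution, and for every schedule of duration $T$ and variation $V$,
\[
\GSP\le\Bigl(\frac12+C_1\frac VN+C_1Te^{-c_1r}\Bigr)^k .
\]
\end{theorem}

The idea is that a tip can learn its planted value only from the other end of its path. Crossing a block costs either a constant amount of variation or a time exponential in $r$. If the schedule cannot pay for all $N$ blocks, each tip is nearly a fair coin.

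The first lemma reduces the theorem to finding an approximate solution of the linear system that avoids the far end of the path. It gives a product bound even though the paths interact through the core.

\begin{lemma}
\label{lem:product}
Let $v:[0,T]\to\R^{2m}$ be absolutely continuous, with $v(T)=e_1$ and $v_{2m}(t)=0$ for all $t$. Let $f=\dot v+2Mv$ and $\delta=\int_0^T|f(t)|\,dt$. Then $\GSP\le((1+\delta)/2)^k$.
\end{lemma}
\begin{proof}
Let $d(t)=1+\int_t^T|f(s)|\,ds$. Since $M$ is antisymmetric, $\frac{d}{dt}|v|^2=2v\cdot f$, and hence $|v(t)|\le d(t)$. For the $l$-th path, with Majorana operators $\gamma^{(l)}$, set
\[
F_l(t)=d(t)+\gamma^{(l)}(v(t)).
\]
This operator is positive semidefinite. By eq.~\eqref{eq:linear},
\[
\dot F_l+i[H,F_l]=-|f|+\gamma^{(l)}(f),
\]
which is negative semidefinite and acts only on the $l$-th path. Operators on different paths act on different tensor factors. For $F=F_1\cdots F_k$, the product rule thus gives
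\[
\frac{d}{dt}\langle F\rangle=\sum_{l=1}^k\Bigl\langle\bigl(\dot F_l+i[H,F_l]\bigr)\prod_{l'\ne l}F_{l'}\Bigr\rangle\le0 .
\]
The initial state is a product state with $\langle\gamma^{(l)}(v(0))\rangle=0$, so $\langle F(0)\rangle=(1+\delta)^k$. At time $T$, the operator $F$ is $2^k$ times the projection onto the event that all tips take their planted values. Hence $2^k\,\GSP\le(1+\delta)^k$.
\end{proof}

The next lemma splits the spectrum into $q$ parts, each of which is reflected by one type of sector. It is essential that the bound in (c) does not grow with $r$. The proof is in Appendix~\ref{app:filters}.

\begin{lemma}
\label{lem:filters}
For every $r\ge1$ there are real polynomials $p_1(\theta,\lambda),\ldots,p_q(\theta,\lambda)$ of degree at most $r$ in $\lambda$, with coefficients smooth in $\theta\in\T$, such that
\begin{enumerate}
\item[(a)] $\sum_\tau p_\tau=1$;
\item[(b)] $|p_\tau(\theta,\lambda)|\le Ce^{-cr}$ for $(\theta,\lambda)\in\Sigma_{w_\tau}$;
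\item[(c)] $\|\frac{d}{d\theta}p_\tau(\theta,L_\theta)\|\le C$ for all $\theta$, all $m$ and all $J_1,\ldots,J_m\in\{J_-,J_+\}$.
\end{enumerate}
\end{lemma}

We use these polynomials to build a cutoff that keeps the tip, removes the far end, and almost commutes with the dynamics.

\begin{lemma}
\label{lem:cutoff}
For the coefficients of an $(r,N,k)$-instance, there is a smooth family $\Phi_\theta$ of real $2m\times2m$ matrices such that
\begin{enumerate}
\item[(i)] $\Phi_\theta e_1=e_1$;
\item[(ii)] the last row of $\Phi_\theta$ is zero;
\item[(iii)] $\|\frac{d}{d\theta}\Phi_\theta\|\le C/N$;
\item[(iv)] $\|[M_\theta,\Phi_\theta]\|\le Ce^{-cr}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j(b,\tau)$ be the $(r+1)$-st index of the sector of type $\tau$ in block $b$. Let $\chi_{b,\tau}$ be the orthogonal projection onto the coordinates $\mu\le2j(b,\tau)-1$. Define
\[
\Phi_\theta=\frac1N\sum_{b=1}^N\sum_{\tau=1}^qp_\tau(\theta,L_\theta)\,\chi_{b,\tau}.
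\]

Claim (i) follows from $\chi_{b,\tau}e_1=e_1$ and Lemma~\ref{lem:filters}(a).

By eq.~\eqref{eq:L}, a polynomial of degree $r$ in $L_\theta$ moves coordinates by at most $2r$. Since $j(b,\tau)+r\le m-1$, claim (ii) follows.

By Lemma~\ref{lem:filters}(a), the derivatives of the matrices $p_\tau(\theta,L_\theta)$ sum to zero. Therefore
\[
\frac{d}{d\theta}\Phi_\theta=\frac1N\sum_{\tau=2}^q\Bigl(\frac{d}{d\theta}p_\tau(\theta,L_\theta)\Bigr)\sum_{b=1}^N(\chi_{b,\tau}-\chi_{b,1}).
\]
The terms of the inner sum project onto disjoint sets of coordinates, one in each block. The inner sum thus has norm at most one, and Lemma~\ref{lem:filters}(c) gives (iii).

For (iv), fix $b$ and $\tau$, and write $j=j(b,\tau)$. Since $M_\theta$ commutes with $L_\theta$ and is tridiagonal,
\[
[M_\theta,\,p_\tau(\theta,L_\theta)\chi_{b,\tau}]=p_\tau(\theta,L_\theta)[M_\theta,\chi_{b,\tau}]=-\cos\theta\;p_\tau(\theta,L_\theta)\bigl(e_{2j}e_{2j-1}^\top+e_{2j-1}e_{2j}^\top\bigr).
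\]
Let $\mu\in\{2j-1,2j\}$. By eq.~\eqref{eq:L}, the vectors $L_\theta e_\mu,\ldots,L_\theta^re_\mu$ involve only $J_{j-r},\ldots,J_{j+r-1}$. These coefficients all lie in the given sector, and their indices lie in $[1,m-1]$. After a shift of indices, $p_\tau(\theta,L_\theta)e_\mu$ therefore equals $p_\tau(\theta,L^{w_\tau}_\theta)$ applied to a unit vector. By the spectral theorem and Lemma~\ref{lem:filters}(b), its norm is at most $Ce^{-cr}$. Summing over $\tau$ and averaging over $b$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ solve $\dot u=-2Mu$ with $u(T)=e_1$. Then $|u(t)|=1$ for all $t$. By (i) and (ii), the function $v(t)=\Phi_{\theta(t)}u(t)$ satisfies the assumptions of Lemma~\ref{lem:product}. We have
\[
f=\dot v+2Mv=\dot\theta\,\frac{d\Phi_\theta}{d\theta}\,u+2\rho\,[M_\theta,\Phi_\theta]\,u .
\]
By (iii) and (iv), $\delta\le CV/N+CTe^{-cr}$, and Lemma~\ref{lem:product} completes the proof.
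\end{proof}

Outside the paths, the proof uses only that all remaining terms of $H$ commute with $\gamma_1,\ldots,\gamma_{2m-1}$. The bound thus also holds if the core is driven in any other way or is coupled to an environment, and if the terms $J_m\alpha$ follow schedules of their own.

\subsection{Tuning the time-to-solution}
\label{sec:tts}
\begin{theorem}
\label{thm:tts}
Let $G$ have $n$ vertices and contain a path with $\nu$ vertices. Let $V_0\ge\pi/2$ and $N=\lceil8C_1V_0\rceil$. For every $x^\ast$ and every integer $1\le r\le c\sqrt{\nu/V_0}$, an $(r,N,r)$-instance fits on $G$, and the following hold.
\begin{enumerate}
\item[(a)] For any core, every schedule of variation at most $V_0$ has $\TTS\ge ce^{cr}$.
\item[(b)] For the plain instance, the linear ramp $A=1-t/T$, $B=t/T$ with a suitable $T$ has $\TTS\le Cn^5e^{Cr}$.
\end{enumerate}
In particular, for $r\ge\log n$, the optimal time-to-solution of the plain instance over all schedules of variation at most $V_0$ is $e^{\Theta(r)}$. On Chimera, Pegasus and Zephyr graphs, $r$ can be as large as $\Omega(\sqrt{n/V_0})$.
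\end{theorem}
\begin{proof}
The paths use $rm\le CV_0r^2$ vertices, which is at most $\nu$ if $c$ is small enough.

(a) If $T>e^{c_1r}/(8C_1)$, the claim follows from $\TTS\ge T$. Otherwise Theorem~\ref{thm:main} gives $\GSP\le(3/4)^r$, so $\TTS\ge(4/3)^r$.

(b) We bound the gap along the ramp. The paths and the core qubits do not interact, and each core qubit has gap at least $c$. The Hamiltonian of a path is $\sum_{j,l}D_{jl}\,i\gamma_{2j}\gamma_{2l-1}$, where $D$ is the $m\times(m+1)$ matrix with nonzero entries $D_{jj}=A$ and $D_{j,j+1}=-BJ_j$. The singular value decomposition of $D$ brings it to the form $\sum_{j=1}^m\sigma_j\,i\gamma_j'\gamma_j''$, with $2m$ anticommuting Hermitian unitaries $\gamma_j',\gamma_j''$. The operators $i\gamma_j'\gamma_j''$ commute, and $\gamma_j'$ reverses the sign of the $j$-th one only. So each of the $2^m$ sign patterns occurs exactly once, and the gap is $2\min_j\sigma_j$.

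Let $\bar J$ be the geometric mean of the coefficients in a block. The product of the ratios $J_i/\bar J$ over any $(2r+2)q$ consecutive indices is one. Hence every product of consecutive ratios lies between $e^{-Cr}$ and $e^{Cr}$.

If $A\ge B\bar J$, then $A\ge c$. Deleting the last column of $D$ leaves a square matrix whose inverse has nonzero entries of modulus $A^{-1}\prod_{i=j}^{l-1}(BJ_i/A)\le Ce^{Cr}$. If $A<B\bar J$, then $B\ge c$. Deleting the first column leaves a square matrix whose inverse has nonzero entries of modulus $(BJ_j)^{-1}\prod_{i=j+1}^{l}(A/(BJ_i))\le Ce^{Cr}$. Deleting a column does not increase the smallest singular value of $D$. The gap of $H$ is therefore at least $\Delta=ce^{-Cr}/n$ throughout.

Let $H'$ be the derivative of $H$ with respect to $t/T$. It is constant, and $\|H'\|\le Cn$. For a linear ramp with a nondegenerate ground state and gap at least $\Delta$, the adiabatic theorem \cite[Theorem~3]{JRS} states that
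\[
\sqrt{1-\GSP}\le\frac1T\Bigl(\frac{2\|H'\|}{\Delta^2}+\frac{7\|H'\|^2}{\Delta^3}\Bigr).
\]
Thus $T=Cn^2\Delta^{-3}$ gives $\GSP\ge0.99$ and $\TTS=T+1$.
\end{proof}

One may instead put all qubits of the long path into a single path of the instance, taking $k=1$ and $r=\Theta(\nu/V_0)$. Theorem~\ref{thm:main} then shows that a single anneal with $\GSP>3/4$ needs time $\exp(\Omega(\nu/V_0))$. For bounded $V_0$ on the three hardware families, this is exponential in $n$.

\subsection{Results for monotone schedules}
\label{sec:monotone}
The constants in Theorem~\ref{thm:main} have not been optimized. For monotone schedules, two sectors per path are enough, and the constants are explicit.

\begin{theorem}
\label{thm:monotone}
Let $K>1$ and $m=2r$. Take $k$ pinned paths with $J_1=\cdots=J_r=K$ and $J_{r+1}=\cdots=J_{2r}=1$, and any core. Consider a monotone schedule of duration $T$, and let
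\[
\omega=\log\frac{\sqrt K+1}{\sqrt K-1}+2TK^{-(r-1)/2}.
\]
If $\omega\le\pi/2$, then $\GSP\le\bigl((1+\sin\omega)/2\bigr)^k$.
\end{theorem}
\begin{proof}
Let $u(t)\in\R^{2m+1}$ solve $\dot u=-2\widetilde Mu$ with $u(T)=e_1$. By eq.~\eqref{eq:heisenberg}, $\langle\gamma(u(t))\rangle$ is constant, so the final value of $\langle Z_1\rangle$ is $u_{2m+1}(0)$. Pinned paths evolve independently, so it suffices to show $u_{2m+1}(0)\le\sin\omega$.

For $0\le z\le z_0=K^{-1/2}$, let $g(z)$ and $\tilde g(z)$ be the unit vectors proportional to
\[
\sum_{j=0}^{r-1}z^je_{2j+1}\qquad\text{and}\qquad\sum_{j=0}^{r-1}z^je_{2m+1-2j},
\]
respectively. They have disjoint supports, and $g(0)=e_1$, $\tilde g(0)=e_{2m+1}$. For a vector $v$ supported on odd coordinates, $\widetilde Mv$ is supported on even coordinates, with $(\widetilde Mv)_{2j}=BJ_jv_{2j+1}-Av_{2j-1}$.

Choose $t_0$ with $\tan\theta(t_0)=z_0$. For $t\le t_0$ let $z=\tan\theta$, and for $t\ge t_0$ let $z=K^{-1}\cot\theta$. Then $z$ rises from $0$ to $z_0$ and falls back to $0$. With $\varepsilon=z_0^{\,r-1}$, we have
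\[
|\widetilde M\tilde g(z)|\le\varepsilon\quad(t\le t_0),\qquad|\widetilde Mg(z)|\le\varepsilon\quad(t\ge t_0).
\]
Indeed, all coordinates cancel except the one with index $2r+2$ in the first case and the one with index $2r$ in the second.

The squared speed $|g'(z)|^2=|\tilde g'(z)|^2$ is $z^{-2}$ times the variance of $j\in\{0,\ldots,r-1\}$ under weights proportional to $z^{2j}$. This variance is
\[
\frac{z^2}{(1-z^2)^2}-\frac{r^2z^{2r}}{(1-z^{2r})^2}\le\frac{z^2}{(1-z^2)^2}.
\]
Both curves therefore have length at most $\ell=\int_0^{z_0}dz/(1-z^2)$, and $\omega=2\ell+2\varepsilon T$.

The flow of $\dot u=-2\widetilde Mu$ is orthogonal. In the frame that moves with it, $u$ is at rest, and a curve $v(t)$ of unit vectors has speed $|\dot v+2\widetilde Mv|$. The angle between $u$ and $v$ changes at most at this rate. Starting from $u(T)=g(0)$, we find that the angle between $u(t_0)$ and $g(z_0)$ is at most $\ell+2\varepsilon(T-t_0)$. Since $g(z_0)\perp\tilde g(z_0)$, the angle between $u(t_0)$ and $\tilde g(z_0)$ is at least $\pi/2-\ell-2\varepsilon(T-t_0)$. Following $\tilde g$ back to time $0$ loses at most $\ell+2\varepsilon t_0$. The angle between $u(0)$ and $e_{2m+1}$ is thus at least $\pi/2-\omega$, as required.
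\end{proof}

For example, take $K=9$, $r=25$ and $k=100$, which uses $5000$ qubits. For $T\le10^9$ we have $\omega\le\log2+2\cdot10^9\cdot3^{-24}<0.701$. Every monotone schedule then has
\[
\GSP<0.823^{100}<10^{-8}.
\]
If the unit of energy corresponds to a frequency of $10$\,GHz, then $T=10^9$ is about $16$\,ms. The longest annealing time used in \cite{HPD} is $2$\,ms.

\subsection{Results for schedules of large variation}
\label{sec:pulses}
The restriction on $V$ cannot be dropped. The following schedule adapts the known mirror inversion of a spin chain by global pulses \cite{Raussendorf,Fitzsimons}.

\begin{proposition}
\label{prop:pulses}
Suppose that all paths are pinned and all $J_j$ are integers congruent to $1$ modulo $4$. Then a schedule with $T=(2m+1)\pi/4$ and $V=m\pi$ gives every path variable its planted value with probability one.
\end{proposition}
\begin{proof}
Apply $2m+1$ pulses of duration $\pi/4$ with $\rho=1$. They alternate between $\theta=0$ and $\theta=\pi/2$, starting with $\theta=0$. Up to a phase, they act on a path as $\prod_{\mu\text{ odd}}e^{i\pi h_\mu/4}$ and $\prod_{\mu\text{ even}}e^{i\pi h_\mu/4}$. Conjugation by $e^{i\pi h_\mu/4}$ maps $\gamma_\mu$ to $\gamma_{\mu+1}$ and $\gamma_{\mu+1}$ to $-\gamma_\mu$, and it fixes the other Majorana operators.

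An odd index $\mu$ moves up for $2m+1-\mu$ pulses, rests for one, and moves down for $\mu-1$. An even index moves down for $\mu-1$ pulses, rests for one, and moves up for $2m+1-\mu$. The total unitary $U$ thus satisfies $U\gamma_\mu U^\dagger=(-1)^{\mu-1}\gamma_{2m+2-\mu}$, and so $Uh_\mu U^\dagger=h_{2m+1-\mu}$. The initial state is fixed by all $h_\mu$ with odd $\mu$. Hence the final state is fixed by all $h_\mu$ with even $\mu$, that is, by $Z_m$ and all $Z_jZ_{j+1}$. It is the planted state.
\end{proof}

Consider the coefficients $\{1,9\}$ and an empty core. The instances of Theorem~\ref{thm:tts} need time $e^{\Omega(r)}$ at variation $V_0$, but are solved exactly in time $O(rV_0)$ at variation $O(rV_0)$. For $r=\lceil\log^2n\rceil$, this locates the variation needed for polynomial time up to a factor $O(\log^2n)$. The $5000$ qubit example of Section~\ref{sec:monotone} is solved exactly in time $101\pi/4<80$.

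\section{Discussion}
\label{sec:discussion}
We have shown that the posiform coefficients control how hard a posiform planted QUBO is for coherent quantum annealing. The generator keeps the guarantees of \cite{HPD}: the planted solution is arbitrary and unique, the instance is hardware native, and the coefficients are bounded. It adds an unconditional and tunable lower bound on the time-to-solution that no schedule within a prescribed variation can avoid.

The scope of this guarantee should be kept in mind. First, plain instances are easy for classical algorithms, as are all instances of \cite{HPD}, because they reduce to 2-SAT. Classical difficulty has to come from the core. Since a minimum of $Q$ restricts to a minimum of $Q_0$, the full instance is at least as hard as its core for every solver. Placing the paths on a small constant fraction of the chip changes only the constant in the exponent.

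Second, the bounds assume that the paths evolve coherently, with the programmed coefficients and a uniform transverse field. They do not cover thermal relaxation on the paths, stray longitudinal fields, control of individual qubits, or classical postprocessing. On a D-Wave device, alternating sector chains are known to behave differently from the closed-system prediction \cite{Mishra}. Our instances can serve as a test for such effects: a device that exceeds the bound of Theorem~\ref{thm:monotone} with a monotone schedule is not following eq.~\eqref{eq:H}.

Third, the blocking words are explicit for $J_+\ge6J_-$. For closer values such as $\{1,2\}$, we prove that a fixed finite list exists, but we do not exhibit it.

Several questions remain. One is whether comparable bounds hold for instances that use almost all couplers of the chip, where the free-fermion structure is lost. Another is whether the exponent $\sqrt n$ can be improved on two-dimensional hardware. A third is whether a guarantee of this kind survives at a small positive temperature.

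\appendix

\section{Blocking words for arbitrary coefficients}
\label{app:blocking}
We prove the first claim of Lemma~\ref{lem:blocking}. The sets $\Sigma_w$ are closed subsets of a compact space. It therefore suffices to find, for each $(\theta,\lambda)$, one word $w$ with $(\theta,\lambda)\notin\Sigma_w$. If $\cos\theta=0$, the two one-letter words have the disjoint spectra $\{J_\pm^2\sin\theta\}$, and one of them works.

Let $\cos\theta\ne0$, and define the matrices
\[
\Gamma_J=\begin{pmatrix}\dfrac{J^2\sin\theta-\lambda}{J\cos\theta}&-\dfrac1J\\[2mm]J&0\end{pmatrix},\qquad\Gamma_\pm=\Gamma_{J_\pm},
\]
which have determinant one. By eq.~\eqref{eq:L}, the equation $L^w_\theta v=\lambda v$ reads
\[
\binom{v_{2j+2}}{J_jv_{2j}}=\Gamma_{J_j}\binom{v_{2j}}{J_{j-1}v_{2j-2}},\qquad
\binom{v_{2j-1}}{J_jv_{2j+1}}=\Gamma_{J_j}\binom{v_{2j+1}}{J_{j+1}v_{2j+3}} .
\]
A number lies in the spectrum of a periodic Jacobi operator exactly when the transfer matrix over one period has trace in $[-2,2]$ \cite[Chapter~7]{Teschl}. So we need a product of the matrices $\Gamma_\pm$ such that it and its reversal both have trace outside $[-2,2]$.

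Let $x=\tr\Gamma_-$, $y=\tr\Gamma_+$ and $\kappa=J_+/J_-+J_-/J_+>2$. Direct multiplication gives $z=\tr(\Gamma_-\Gamma_+)=xy-\kappa$. There are three cases.

If $|x|>2$ or $|y|>2$, a one-letter word works.

Next, let $x=2\epsilon$ with $\epsilon=\pm1$, and $|y|\le2$. Then $(\epsilon\Gamma_--I)^2=0$, and
\[
\epsilon^j\tr(\Gamma_-^j\Gamma_+)=y+j(\epsilon z-y)=y+j(y-\epsilon\kappa).
\]
This is unbounded in $j$ because $|y|<\kappa$. The reversed product has the same trace. The case $|y|=2$, $|x|\le2$ is symmetric.

Finally, let $|x|,|y|<2$. Each of $\Gamma_\pm$ is then conjugate to a rotation, so its inverse is a limit of its positive powers. Fricke's trace identity gives
\[
\tr(\Gamma_-\Gamma_+\Gamma_-^{-1}\Gamma_+^{-1})=x^2+y^2+z^2-xyz-2=2+\Bigl(x-\frac{\kappa y}2\Bigr)^2+(\kappa^2-4)\Bigl(1-\frac{y^2}4\Bigr)>2 .
\]
The reversed product $\Gamma_+^{-1}\Gamma_-^{-1}\Gamma_+\Gamma_-$ has the same trace, since its inverse is a cyclic shift of the product above. For suitable positive $i$ and $j$, both $\Gamma_-\Gamma_+\Gamma_-^i\Gamma_+^j$ and its reversal therefore have trace greater than $2$. \qed

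\section{Construction of the polynomials}
\label{app:filters}
We prove Lemma~\ref{lem:filters}. The complements of the closed sets $\Sigma_{w_\tau}$ form an open cover of $\T\times[-\Lambda,\Lambda]$. Choose smooth functions $\varphi_\tau\ge0$ on $\T\times\R$ that sum to one on $\T\times[-\Lambda,\Lambda]$, such that $\varphi_\tau$ has compact support disjoint from $\Sigma_{w_\tau}$. There is $\eta\in(0,1]$ such that $\varphi_\tau(\theta,\lambda')=0$ whenever $(\theta,\lambda)\in\Sigma_{w_\tau}$ and $|\lambda'-\lambda|<\eta\Lambda$. These choices do not depend on $r$.

Expand
\[
\varphi_\tau(\theta,\Lambda\cos\xi)=\sum_{j\ge0}\phi_{\tau,j}(\theta)\cos j\xi .
\]
By smoothness, $|\phi_{\tau,j}|$ and $|\phi_{\tau,j}'|$ are at most $C(1+j)^{-4}$. Consider the de la Vall\'ee Poussin kernel
\[
\mathcal K_r(\zeta)=\frac{4^r}{2\pi\binom{2r}{r}}\cos^{2r}\frac\zeta2\le\frac{2r+1}{2\pi}\cos^{2r}\frac\zeta2 .
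\]
It is an even, nonnegative trigonometric polynomial of degree $r$ with integral one over $[-\pi,\pi]$. The numbers $s_j=\int_{-\pi}^\pi\mathcal K_r(\zeta)\cos j\zeta\,d\zeta$ thus satisfy $|s_j|\le1$ and vanish for $j>r$. Let $\mathcal T_j$ and $\mathcal U_j$ be the Chebyshev polynomials of the first and second kind, and define
\[
p_\tau(\theta,\lambda)=\sum_{j=0}^rs_j\,\phi_{\tau,j}(\theta)\,\mathcal T_j(\lambda/\Lambda).
\]
Equivalently,
\begin{align}
p_\tau(\theta,\Lambda\cos\xi)=\int_{-\pi}^\pi\mathcal K_r(\zeta)\,\varphi_\tau\bigl(\theta,\Lambda\cos(\xi-\zeta)\bigr)\,d\zeta .
\label{eq:convolution}
\end{align}

Summing eq.~\eqref{eq:convolution} over $\tau$ gives (a) on $[-\Lambda,\Lambda]$, and hence as an identity of polynomials.

If $(\theta,\Lambda\cos\xi)\in\Sigma_{w_\tau}$, the integrand vanishes for $|\zeta|<\eta$. Thus $0\le p_\tau\le(2r+1)\cos^{2r}(\eta/2)$ at this point, which gives (b).

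For (c), let $E=L_\theta/\Lambda$, and let primes denote derivatives in $\theta$. The matrix $E$ is symmetric with $\|E\|\le1$, and $E'=L_{\theta+\pi/2}/\Lambda$ also has norm at most one. Differentiating the recurrence $\mathcal T_{j+1}(E)=2E\,\mathcal T_j(E)-\mathcal T_{j-1}(E)$ gives, by induction on $j\ge1$,
\[
\mathcal T_j(E)'=\mathcal U_{j-1}(E)\,E'+2\sum_{i=1}^{j-1}\mathcal U_{j-1-i}(E)\,E'\,\mathcal T_i(E).
\]
Since $\|\mathcal T_i(E)\|\le1$ and $\|\mathcal U_i(E)\|\le i+1$, this has norm at most $j+2\sum_{i=1}^{j-1}(j-i)=j^2$. Therefore
\[
\Bigl\|\frac{d}{d\theta}p_\tau(\theta,L_\theta)\Bigr\|\le\sum_{j\ge0}\bigl(|\phi'_{\tau,j}|+j^2|\phi_{\tau,j}|\bigr)\le C,
\]
uniformly in $r$, $m$ and the coefficient sequence. \qed

\end{document}
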